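\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{\sc Definition}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\evec}{\mathbf e}
\newcommand{\avec}{\mathbf a}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\Exp}{Exp}

\begin{document}

\title[Multicommodity flow through a disordered lattice]
{The low-volume exponent of multicommodity flow through a disordered planar lattice}
\author{Claude}
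\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rate at which the optimal value of a multicommodity flow through a disordered planar lattice approaches its uncongested limit. The lattice is the oriented square lattice with independent exponential rewards on the vertices. Traffic is sent from every point of a square of side $N$ to a macroscopic region of destinations, with average load of order one per vertex. If no vertex may carry more than $K$, then the reward lost per unit area is $K^{-2+o(1)}$, up to the capacity $K=N^{1/3+o(1)}$ at which the constraint stops binding. A quadratic congestion charge of strength $\lambda$ costs $\lambda^{2/3+o(1)}$. We also find the exponents for all power charges and for directions of travel that fill a set of any dimension between $0$ and $1$. The proof rests on a bound for the probability that one vertex lies on nearly optimal paths in several prescribed directions.
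\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Flows through disordered networks}
In first- and last-passage percolation a single traveler picks the best path through a random environment. In a \emph{multicommodity flow} many source-destination pairs are served at once. The travelers interact, because each link has a finite capacity or a cost that is convex in its load.

Aldous \cite{aldo-07} introduced this problem on the disordered planar lattice. He routed traffic between all pairs of points of a large torus, with random quadratic costs, and proved that the rescaled minimal cost converges. In \cite{aldo-08} he studied the minimal cost as a function of the volume of traffic, and computed this function on locally tree-like networks by the nonrigorous cavity method. On the complete graph with random lengths, Aldous and Bhamidi \cite{aldo-bham} found the limiting distribution of the loads created by shortest-path routing.

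\subsection{The low-volume limit}
When the volume tends to zero, or equivalently the capacity tends to infinity, the optimal value per traveler approaches the one given by the percolation time constant. On a planar lattice this limit is singular. Geodesics coalesce, so shortest-path routing puts the traffic on a vanishing fraction of the lattice and exceeds every fixed capacity. Quantitative bounds on the density of long geodesics underlie the proofs that the exponential corner growth model has no nontrivial bi-infinite geodesics \cite{bala-busa-sepp, basu-hoff-sly}. For the nonexistence theorem in general planar first-passage percolation, see \cite{openai}.

The problem addressed here is the order of this singularity. When all travelers move in the same direction it is a question about mutually avoiding lines. The scaling theory of Kardar and Nelson \cite{kard-nels} then predicts a loss per traveler that is linear in the volume. A rigorous counterpart is the theorem of Basu, Ganguly, Hammond and Hegde \cite{basu-gang-hamm-hegd}, by which the best $k$ disjoint paths across an $n\times n$ square lose a total weight of order $k^{5/3}n^{1/3}$. These arguments depend on the possibility of uncrossing the paths. Travelers with different directions have to cross. To our knowledge the low-volume exponent for such traffic has not been determined on any finite-dimensional lattice.

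\subsection{Traffic in many directions}
We find the exponent on the oriented square lattice with exponential weights. With capacity $K$ the loss is $K^{-2+o(1)}$. In other words, at fixed capacity the loss per traveler is \emph{quadratic} in the volume. The precise statements are Theorems \ref{thm:cap} and \ref{thm:pow}.

The value $2$ can be guessed as follows. A path that is optimized only on stretches of length $\ell$ loses $\ell^{-2/3}$ per step. Good stretches in one direction are $\ell^{2/3}$ apart, and $\ell^{1/3}$ directions can be told apart at this scale. If different directions use different vertices, then the traffic can spread over a set of density $\ell^{-1/3}$. Thus $K=\ell^{1/3}$ and the loss is $K^{-2}$.

Two points have to be established to make a proof of this. For the upper bound on the loss, geodesics in many directions must not pile up on one vertex. For the lower bound, paths that are only \emph{nearly} optimal must be confined to a set as thin as the one used by geodesics, although they can afford many small detours. Both points follow from a single estimate, Theorem \ref{thm:multi}. Its proof has three ingredients.
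\begin{enumerate}[(i)]\itemsep=3pt
\item One-point tail bounds for passage times, quoted from \cite{joha, ledo-ride}.
\item The comparison of a passage time profile with two jointly stationary processes, which produces independent random walks on the two sides of a point. This method is due to Bal\'azs, Busani and Sepp\"al\"ainen \cite{bala-busa-sepp} and, for polymers, to Busani and Sepp\"al\"ainen \cite{busa-sepp}. It builds on \cite{fan-sepp}.
\item A decomposition into events indexed by a scale and a direction, which depend on disjoint parts of the environment. The tolerance for suboptimality grows with the scale.
\end{enumerate}
The third ingredient is the new one. The estimates of \cite{bala-busa-sepp, basu-hoff-sly} concern the event that some exact geodesic visits a given vertex. The closest earlier work on nearly optimal paths is that of Ganguly and Hammond \cite{gang-hamm}, who treat one pair of endpoints in Brownian last-passage percolation.

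The results have three limitations. The exponents are obtained up to $o(1)$. Directions of travel are kept away from the coordinate axes. Finally, ingredients (i) and (ii) require the exactly solvable model. We expect the same exponents on the undirected lattice with general weights, which is the setting of \cite{aldo-07}, but we do not prove this.

\subsection{Organization of the paper}
Section \ref{sec:model} defines the flow problem and states the results. Section \ref{sec:stat} fixes the scales and introduces the stationary process. Section \ref{sec:estim} proves the estimate for nearly optimal paths through a vertex. Section \ref{sec:pf} uses it twice, to construct a good routing and to bound all routings. The appendixes contain the proofs of the background lemmas: consequences of the one-point bound in Appendix \ref{app:one}, the joint stationary process in Appendix \ref{app:joint}, and a random walk bound in Appendix \ref{app:rw}.

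\subsection{Notation and conventions}
Points of $\Z^2$ are ordered coordinatewise. The basis vectors are $\evec_1,\evec_2$, and $\avec=\evec_1-\evec_2$. For $y=(y_1,y_2)$ and $\theta\in[0,1]$, the \emph{level} of $y$ and its \emph{offset} from direction $\theta$ are the linear functions
\[ t(y)=y_1+y_2\qquad\text{and}\qquad s_\theta(y)=y_1-\theta\,t(y). \]
The direction of a nonzero $v\ge0$ is $\theta(v)=v_1/t(v)$. Put $\xi_\theta(n)=(\lfloor\theta n\rfloor,\,n-\lfloor\theta n\rfloor)$. Paths take steps $\evec_1$ and $\evec_2$. In particular $n\mapsto\xi_\theta(n)$ is a path, which we call the \emph{staircase} in direction $\theta$. The part of a path $\pi$ from $\pi_i$ to $\pi_j$ is $\pi[i,j]$. Squares such as $[0,N)^2$ are subsets of $\Z^2$. The law $\Exp(\rho)$ has mean $1/\rho$. Constants $c,C$ are positive and finite and may change from line to line.

\section{Flows in the corner growth model}\label{sec:model}

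\subsection{Last-passage percolation}
Let $(\w_y)_{y\in\Z^2}$ be i.i.d.\ $\Exp(1)$ rewards. The weight of a path is $W(\pi)=\sum_{y\in\pi}\w_y$, with both endpoints included. For $u\le v$ let $G(u,v)$ be the largest weight of a path from $u$ to $v$. The almost surely unique maximizer is the \emph{geodesic}. For $u\le v\le w$,
\be\label{super} G(u,w)\ge G(u,v)+G(v,w)-\w_v. \ee

The shape function is
\[ g(v)=(\sqrt{v_1}+\sqrt{v_2}\,)^2=t(v)\gamma(\theta(v)),\qquad \gamma(\theta)=1+2\sqrt{\theta(1-\theta)}. \]
Its tangent plane in direction $\theta$ is the linear function $T_\theta(v)=\gamma(\theta)t(v)+\gamma'(\theta)s_\theta(v)$. We have $\gamma''\le-4$ on $(0,1)$. Hence for $\theta\in[\frac1{10},\frac9{10}]$ and nonzero $v\ge0$,
\be\label{curv}\begin{aligned}
g(v)&\le T_\theta(v)-2s_\theta(v)^2/t(v),\\
g(v)&\ge T_\theta(v)-Cs_\theta(v)^2/t(v)\qquad\text{if also }\theta(v)\in[\tfrac1{10},\tfrac9{10}].
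\end{aligned}\ee

We quote one estimate. The passage time $G(0,v)$ has the law of the top eigenvalue of a complex Wishart matrix \cite[Proposition 1.4]{joha}. The tail bounds of \cite[Theorem 2]{ledo-ride} therefore give absolute constants $c,C$ such that
\be\label{tail}
\P\bigl\{|G(0,v)-g(v)|>x\,t(v)^{1/3}\bigr\}\le Ce^{-cx}
\qquad\text{for all $x>0$ and all $v$ with $\theta(v)\in[\tfrac1{10},\tfrac9{10}]$.}
\ee

\subsection{Demands and routings}
Let $\nu_N$ be a probability measure on $[N,2N]^2$. For each source $x\in[0,N)^2$ and each displacement $v\in[N,2N]^2$, a volume $N^{-1}\nu_N(v)$ is to be sent from $x$ to $x+v$. The main example is the \emph{uniform demand}, in which $\nu_N$ is the uniform measure.

A \emph{routing} $Q$ assigns to each pair $(x,v)$ a probability measure $Q_{x,v}$ on the paths from $x$ to $x+v$. It may depend on $\w$. Its \emph{load} at a vertex $y$ and its \emph{loss} per unit area are
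\begin{align*}
f_Q(y)&=N^{-1}\sum_{x,v}\nu_N(v)\,Q_{x,v}\{\pi: y\in\pi\},\\
L(Q)&=N^{-3}\sum_{x,v}\nu_N(v)\sum_\pi Q_{x,v}(\pi)\bigl(G(x,x+v)-W(\pi)\bigr).
\end{align*}
The load is supported on $[0,3N]^2$, and $2N^2\le\sum_yf_Q(y)\le5N^2$. Minimizing $L(Q)$ is the same as maximizing the total reward $\sum_y\w_yf_Q(y)$.

We consider a capacity $K$, and alternatively a congestion charge of strength $\lambda>0$ and power $p>1$:
\begin{align*}
L_N(K)&=\min\bigl\{L(Q): f_Q(y)\le K\text{ for all }y\bigr\},\\
L_{N,p}(\lambda)&=\min_Q\Bigl\{L(Q)+\lambda N^{-2}\sum_yf_Q(y)^p\Bigr\}.
\end{align*}
Suppose every pair $(x,v)$ uses the staircase $x+\xi_{\theta(v)}(\cdot)$. For a given $v$, at most $4N+1$ of these paths visit a given vertex, so the load is at most $5$. Thus $L_N(K)$ is defined for $K\ge5$.

Let $\mu_N$ be the law of $\theta(v)$ under $\nu_N$. It is supported in $[\frac13,\frac23]$.

\begin{definition}
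The demands $(\nu_N)$ have \emph{dimension} $\alpha\in[0,1]$ if there is a constant $C_0\ge1$ such that, for all $N$ and all $\delta\in[N^{-1},1]$,
\begin{align}
&\mu_N(I)\le C_0\delta^\alpha\quad\text{for every interval $I$ of length $\delta$,}\label{dim1}\\
&\text{the support of $\mu_N$ is covered by at most $C_0\delta^{-\alpha}$ intervals of length $\delta$.}\label{dim2}
\end{align}
\end{definition}

The uniform demand has dimension $1$. A demand with a single displacement has dimension $0$.

\subsection{The low-volume exponents}
Put
\[ \zeta=\frac{2-\alpha}3\qquad\text{and}\qquad\beta=\frac2{2-\alpha}. \]

\begin{theorem}\label{thm:cap}
Let the demands have dimension $\alpha$, and let $\e>0$.
\begin{enumerate}[{\rm(a)}]\itemsep=3pt
\item There exists $K_0$ such that, whenever $K_0\le K\le N^{\zeta-\e}$,
\[ K^{-\beta-\e}\le\E[L_N(K)]\le K^{-\beta+\e}. \]
\item With probability tending to one as $N\to\infty$, the routing along geodesics has load at most $N^{\zeta+\e}$ at every vertex. On this event $L_N(K)=0$ for all $K\ge N^{\zeta+\e}$.
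\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:pow}
Let the demands have dimension $\alpha$, and let $p>1$ and $\e>0$. There exists $\lambda_0>0$ such that, for $\lambda\le\lambda_0$ and $N\ge\lambda^{-2}$,
\[ \lambda^{\frac\beta{\beta+p-1}+\e}\le\E[L_{N,p}(\lambda)]\le\lambda^{\frac\beta{\beta+p-1}-\e}. \]
\end{theorem}

The bounds are uniform in $N$, so they persist when $N\to\infty$ is taken first. For the uniform demand $\zeta=1/3$ and $\beta=2$, and the quadratic charge has exponent $2/3$. For a single direction $\beta=1$, in agreement with \cite{basu-gang-hamm-hegd, kard-nels}.

\section{Stationary last-passage percolation}\label{sec:stat}

\subsection{Scales}
Fix an integer $J\ge30$. It is chosen at the end of the proof, in terms of $\e$. The large parameter is an integer $b$, and we put
\[ m_j=b^j\quad(0\le j\le J),\qquad \ell=m_J,\qquad A=b^{1/(100J)}. \]
From here on, statements are made for all sufficiently large $b$. Constants and the threshold for $b$ may depend on $J$ and $C_0$, but not on $N$, on directions, or on base points. An event is \emph{negligible} if, for every $D$, its probability is at most $C_Db^{-D}$, with the same uniformity.

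Let $\Lambda(y)=y+[-10\ell,10\ell]^2$ and $\Lambda'(y)=y+[-100\ell,100\ell]^2$. Let $\cG(y)$ be the event that $\w_w\le A$ for all $w\in\Lambda'(y)$, and that
\[ |G(u,v)-g(v-u)|\le A\,t(v-u)^{1/3} \]
for all distinct $u\le v$ in $\Lambda'(y)$ with $\theta(v-u)\in[\frac1{10},\frac9{10}]$. By \eqref{tail} and a union bound, the complement of $\cG(y)$ is negligible. The next lemma is deterministic and is proved in Appendix \ref{app:one}.

\begin{lemma}\label{lm:good}
Suppose $\cG(y)$ holds. Let $u\le v$ be distinct points of $\Lambda(y)$, let $n=t(v-u)$, and let $\theta\in[\frac14,\frac34]$.
\begin{enumerate}[{\rm(i)}]\itemsep=3pt
\item $G(u,v)\le T_\theta(v-u)-s_\theta(v-u)^2/n+CAn^{1/3}$.
\item If $\theta(v-u)\in[\frac1{10},\frac9{10}]$, then $G(u,v)\ge T_\theta(v-u)-Cs_\theta(v-u)^2/n-An^{1/3}$.
\item If $\theta=\theta(v-u)$, then $|s_\theta(z-u)|\le C\sqrt A\,n^{2/3}$ for all $z$ on the geodesic from $u$ to $v$.
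\item If $\theta\in[\frac13,\frac23]$ and $|s_\theta(v-u)|\le1$, then $|s_\theta(z'-z)|\le A\,t(z'-z)^{2/3}$ for all $z\le z'$ on the geodesic from $u$ to $v$.
\end{enumerate}
\end{lemma}

\subsection{The stationary process}
For $\theta\in[\frac14,\frac34]$ let $\rho(\theta)=\sqrt\theta/(\sqrt\theta+\sqrt{1-\theta}\,)$. Then $T_\theta(\evec_1)=1/\rho(\theta)$ and $T_\theta(\evec_2)=1/(1-\rho(\theta))$.

A \emph{stationary process with direction $\theta$} on the quadrant $o+\Z_{\ge0}^2$ is a random function $B$ with the following properties. First,
\be\label{rec} B(w)=\w_w+\max\{B(w-\evec_1),B(w-\evec_2)\}\qquad\text{for }w\in o+\Z_{>0}^2. \ee
Second, the values of $B$ on the boundary of the quadrant are independent of $\w$. Third, the increments of $B$ along the edges of any down-right lattice path are independent, with $B(w)-B(w-\evec_1)\sim\Exp(\rho(\theta))$ and $B(w)-B(w-\evec_2)\sim\Exp(1-\rho(\theta))$. In particular,
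\be\label{mean} \E[B(v)-B(u)]=T_\theta(v-u). \ee
We always take $o$ so far to the southwest that \eqref{rec} holds on all the boxes under discussion.

The next lemma is known \cite{bala-busa-sepp, bala-cato-sepp, fan-sepp, shen}. Appendix \ref{app:joint} proves it in the form we need.

\begin{lemma}\label{lm:joint}
Let $\frac14\le\theta_-<\theta_+\le\frac34$. There exist stationary processes $B^-$ and $B^+$ with directions $\theta_-$ and $\theta_+$, with boundary values jointly independent of $\w$, that have the following property. For each $w\in o+\Z_{>0}^2$, the families
\[ \{B^-(w-k\avec)-B^-(w)\}_{k\ge1}\qquad\text{and}\qquad\{B^+(w+k\avec)-B^+(w)\}_{k\ge1} \]
are independent. Here $k$ ranges over the values for which the points lie in the quadrant.
\end{lemma}

The \emph{slack} of a path $\pi$ from $u$ to $v$, relative to $B$, is
\[ \sigma(\pi)=B(v)-B(u)-W(\pi)+\w_u=\sum_i\bigl(B(\pi_i)-B(\pi_{i-1})-\w_{\pi_i}\bigr). \]
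The sum is over the steps of $\pi$, and by \eqref{rec} each term is nonnegative. Applying this to the geodesic gives
\be\label{slack} G(u,v)\le B(v)-B(u)+\w_u\qquad\text{and hence}\qquad G(u,v)-W(\pi)\le\sigma(\pi). \ee
Thus a path with small slack is nearly optimal. It also has to follow the direction of $B$.

\begin{lemma}\label{lm:dir}
Let $B$ be a stationary process with direction $\theta$, and let $y$ be a vertex. Outside a negligible event the following holds. If $\pi$ is a path in $\Lambda(y)$ from $u$ to $v$ with $n$ steps and $\sigma(\pi)\le n^{1/3}$, then $|s_\theta(v-u)|\le An^{2/3}$.
\end{lemma}

\begin{proof}
The increment $B(w+k\avec)-B(w)$ is a sum of $|k|$ i.i.d.\ differences of exponential variables. By Bernstein's inequality and a union bound, outside a negligible event
\[ |B(w+k\avec)-B(w)-kT_\theta(\avec)|\le A\sqrt{|k|}\qquad\text{whenever }w,\,w+k\avec\in\Lambda'(y). \]
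Assume this and $\cG(y)$. Let $s=s_\theta(v-u)$. Since $|s|\le n$, we may assume $n>A^3$.

Put $v'=u+\xi_\theta(n)$, so that $v=v'+k\avec$ with $|k|\le|s|+1$. By \eqref{slack} and Lemma \ref{lm:good}(ii), $B(v')-B(u)\ge T_\theta(v'-u)-CAn^{1/3}$. Therefore
\[ B(v)-B(u)\ge T_\theta(v-u)-CAn^{1/3}-A\sqrt{|s|+1}. \]
On the other hand, $B(v)-B(u)\le G(u,v)+n^{1/3}$. Lemma \ref{lm:good}(i) now gives
\[ s^2/n\le CAn^{1/3}+A\sqrt{|s|+1}. \]
If $|s|>An^{2/3}$, the left side exceeds both $A^2n^{1/3}$ and $A^{3/2}\sqrt{|s|}$. This is impossible when $A$ is large.
\end{proof}

\section{Estimates for nearly optimal paths through a vertex}\label{sec:estim}

\begin{definition}\label{def:adm}
Let $\theta\in[\frac13,\frac23]$ and $1\le n\le J$. A vertex $y$ is \emph{$(\theta,n)$-admissible} if there is a path $(\pi_i)_{|i|\le3m_n}$ with $\pi_0=y$ such that, for each $1\le j\le n$,
\begin{align}
|s_\theta(\pi_i-y)|&\le A|i|^{2/3}\qquad\text{for }i\in\{\pm m_j,\pm3m_j\},\label{adm1}\\
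W(\pi[-m_j,m_j])&\ge G(\pi_{-m_j},\pi_{m_j})-m_{j-1}^{1/3}.\label{adm2}
\end{align}
\end{definition}

The goal of this section is to bound the probability that a vertex is admissible for several directions at once. By translation invariance we take $y=0$.

We begin with one direction $\theta$ and one scale $j\in\{2,\dotsc,J\}$. Abbreviate
\[ m=m_{j-1},\qquad M=m_j=bm,\qquad w=\xi_\theta(2m),\qquad r=\lfloor A^{-2}M^{2/3}\rfloor,\qquad H=A^3m^{1/3}, \]
and let $U=\{v:t(v)=M,\ |s_\theta(v)|\le AM^{2/3}\}$. Let $F_j^\theta$ be the event that there exist $u\in-U$ and $v\in U$ such that
\be\label{F}
G(u,-w+k\avec)+G(w+k\avec,v)\le G(u,-w)+G(w,v)+H\qquad\text{for all }|k|\le r.
\ee
This event does not involve the rewards at levels strictly between $-2m$ and $2m$.

We also need a version that is localized transversally. Define $\widetilde F_j^\theta$ in the same way, but with all passage times restricted to paths in
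\[ R_j^\theta=\{z:\ 2m\le|t(z)|\le M,\ |s_\theta(z)|\le A^2M^{2/3}\}. \]
Each displacement in \eqref{F} has level $M-2m\ge M/2$ and direction within $CAM^{-1/3}$ of $\theta$. By Lemma \ref{lm:good}(iii), on $\cG(0)$ the corresponding geodesics stay in $R_j^\theta$. Hence
\be\label{FF} F_j^\theta\cap\cG(0)=\widetilde F_j^\theta\cap\cG(0). \ee

\begin{lemma}\label{lm:imply}
If $\cG(0)$ holds and $0$ is $(\theta,n)$-admissible, then $F_j^\theta$ holds for $2\le j\le n$.
\end{lemma}

\begin{proof}
Let $\pi$ be a path as in Definition \ref{def:adm}. Put $u=\pi_{-M}$, $v=\pi_M$ and $z^\pm=\pi_{\pm3m}$. By \eqref{adm1}, $u\in-U$ and $v\in U$. Also by \eqref{adm1}, the displacements from $z^-$ to $-w$ and from $w$ to $z^+$ have level $m$ and offset at most $CAm^{2/3}$ in absolute value. Since $m\ge b$, their directions lie in $[\frac14,\frac34]$. By \eqref{super} and then Lemma \ref{lm:good}(i)--(ii),
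\begin{align*}
W(\pi[-M,M])&\le G(u,z^-)+G(z^-,z^+)+G(z^+,v)\\
&\le G(u,-w)+G(w,v)+G(z^-,z^+)-G(z^-,-w)-G(w,z^+)+2A\\
&\le G(u,-w)+G(w,v)+T_\theta(2w)+CA^2m^{1/3}.
\end{align*}
For $|k|\le r$, consider paths from $u$ to $v$ through $-w+k\avec$ and $w+k\avec$. By \eqref{super} and Lemma \ref{lm:good}(ii),
\[ G(u,v)\ge G(u,-w+k\avec)+G(w+k\avec,v)+T_\theta(2w)-CAm^{1/3}. \]
These two bounds and \eqref{adm2} give \eqref{F}.
\end{proof}

The next proof uses the random walk comparison of \cite{bala-busa-sepp, busa-sepp}.

\begin{lemma}\label{lm:one}
$\P(\widetilde F_j^\theta)\le b^{-2/3+1/J}$.
\end{lemma}

\begin{proof}
By \eqref{FF} it is enough to bound $\P(F_j^\theta)$. Let $\theta_\pm=\theta\pm20AM^{-1/3}$, and let $B^\pm$ be the processes of Lemma \ref{lm:joint}. We claim that, outside a negligible event, for all $u\in-U$ and $1\le k\le r$,
\be\label{sand}\begin{aligned}
G(u,-w+k\avec)-G(u,-w)&\ge B^+(-w+k\avec)-B^+(-w),\\
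G(u,-w-k\avec)-G(u,-w)&\ge B^-(-w-k\avec)-B^-(-w).
\end{aligned}\ee

To prove the first line put $w'=-w+k\avec$. Starting at $w'$, follow the maximizers in \eqref{rec} for $B^+$ backward until a point $z$ of level $-M$ is reached. The resulting path has zero slack. By \eqref{slack} it is the geodesic from $z$ to $w'$, and $B^+(w')=B^+(z)+G(z,w')-\w_z$. By Lemma \ref{lm:dir},
\[ s_\theta(w'-z)=s_{\theta_+}(w'-z)+(\theta_+-\theta)(M-2m)\ge9AM^{2/3}. \]
Since $|s_\theta(w')|\le r+1$, it follows that $s_\theta(z)<-AM^{2/3}\le s_\theta(u)$. So $z$ lies to the left of $u$ on level $-M$, while $w'$ lies to the right of $-w$ on level $-2m$. The geodesics from $z$ to $w'$ and from $u$ to $-w$ therefore share a vertex. Exchanging their tails there gives
\[ G(z,w')+G(u,-w)\le G(z,-w)+G(u,w'). \]
By \eqref{slack}, $B^+(-w)\ge B^+(z)+G(z,-w)-\w_z$. Hence
\[ G(u,w')-G(u,-w)\ge G(z,w')-G(z,-w)\ge B^+(w')-B^+(-w). \]
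The second line of \eqref{sand} follows in the same way, with left and right interchanged.

Repeat this in the reflected environment $\widehat\w_z=\w_{-z}$, with processes $\widehat B^\pm$ whose boundary values are independent of everything else. In that environment $G(w+k\avec,v)=\widehat G(-v,-w-k\avec)$. Define
\begin{align*}
S_k&=\bigl[B^+(-w+k\avec)-B^+(-w)\bigr]+\bigl[\widehat B^-(-w-k\avec)-\widehat B^-(-w)\bigr],\\
S'_k&=\bigl[B^-(-w-k\avec)-B^-(-w)\bigr]+\bigl[\widehat B^+(-w+k\avec)-\widehat B^+(-w)\bigr].
\end{align*}
By \eqref{sand} and its reflection, outside a negligible event $F_j^\theta$ implies that $S_k\le H$ and $S'_k\le H$ for all $1\le k\le r$.

The brackets with $B^\pm$ use rewards at levels $\le-2m$, and those with $\widehat B^\pm$ use rewards at levels $\ge2m$. Together with Lemma \ref{lm:joint}, this shows that the four brackets are independent processes. Thus $S$ and $S'$ are independent random walks with the same law. With $\rho_\pm=\rho(\theta_\pm)$, a step has the form
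\[ (X^+-Y^+)-(X^--Y^-),\qquad X^\pm\sim\Exp(\rho_\pm),\quad Y^\pm\sim\Exp(1-\rho_\pm), \]
with the four variables independent. We have $r(\rho_+-\rho_-)^2\le C$ and $H/\sqrt r\le2A^4b^{-1/3}$. Lemma \ref{lm:rw} with $\eta=1/(2J)$ gives
\[ \P\Bigl\{\max_{k\le r}S_k\le H\Bigr\}^2\le C\bigl(A^4b^{-1/3}\bigr)^{2-1/J}\le CA^8b^{-2/3+1/(3J)}\le Cb^{-2/3+1/(2J)}. \]
After adding the negligible probabilities, this is below $b^{-2/3+1/J}$ for large $b$.
\end{proof}

We now combine scales and directions. Put $\delta_n=m_n^{-1/3}$.

\begin{theorem}\label{thm:multi}
Let $1\le n\le J$ and $\theta_1,\dotsc,\theta_q\in[\frac13,\frac23]$. Put $d_1=1$ and $d_i=\min_{i'<i}|\theta_i-\theta_{i'}|$ for $i\ge2$. Then for each vertex $y$,
\[ \P\bigl\{y\text{ is $(\theta_i,n)$-admissible for all }i\le q\bigr\}
\le\prod_{i=1}^q\min\Bigl\{1,\,b^5\frac{\delta_n^2}{d_i^2}\Bigr\}+\P(\cG(y)^c). \]
\end{theorem}

\begin{proof}
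Take $y=0$. Let $\mathcal I$ be the set of pairs $(i,j)$ with $2\le j\le n$ and $d_i\ge b^2m_j^{-1/3}$. By Lemma \ref{lm:imply} and \eqref{FF}, on $\cG(0)$ the event in the theorem implies $\widetilde F_j^{\theta_i}$ for all $(i,j)\in\mathcal I$.

We check that the regions $R_j^{\theta_i}$, $(i,j)\in\mathcal I$, are pairwise disjoint. Regions with different $j$ occupy different levels. If $i'<i$ and $z\in R_j^{\theta_i}\cap R_j^{\theta_{i'}}$, then
\[ d_i\le|\theta_i-\theta_{i'}|=\frac{|s_{\theta_i}(z)-s_{\theta_{i'}}(z)|}{|t(z)|}\le\frac{2A^2m_j^{2/3}}{2m_{j-1}}=A^2b\,m_j^{-1/3}. \]
Since $A^2<b$, this forces $(i,j)\notin\mathcal I$.

Hence the events $\widetilde F_j^{\theta_i}$, $(i,j)\in\mathcal I$, are independent. Let $c_i$ be the number of $j$ with $(i,j)\in\mathcal I$. By Lemma \ref{lm:one}, the index $i$ contributes a factor at most $b^{(-2/3+1/J)c_i}\le1$. If $d_i>0$, the condition on $j$ reads $6+3\log_b(1/d_i)\le j\le n$. Therefore $n-6-3\log_b(1/d_i)\le c_i\le J$, and
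\[ b^{(-2/3+1/J)c_i}\le b\cdot b^{-2n/3+4}d_i^{-2}=b^5\delta_n^2/d_i^2.\qedhere \]
\end{proof}

\section{Proof of the main theorems}\label{sec:pf}

\subsection{A routing with small load}
Suppose that for each $v\in[N,2N]^2$ we have chosen integers
\be\label{cut} 0=\tau_0<\tau_1<\dotsb<\tau_h=t(v)\qquad\text{with}\quad h\le4N/\ell\quad\text{and}\quad\tau_i-\tau_{i-1}\le2\ell. \ee
The \emph{pieces} of the pair $(x,v)$ are the trips between the consecutive points $x+\xi_{\theta(v)}(\tau_{i-1})$ and $x+\xi_{\theta(v)}(\tau_i)$ of its staircase. The last piece ends at $x+v$. Let $\Gamma_{x,v,i}$ be the geodesic of the $i$th piece, and put
\[ f_0(y)=N^{-1}\sum_{x,v,i}\nu_N(v)\,\ind\{y\in\Gamma_{x,v,i}\}. \]

\begin{lemma}\label{lm:load}
Assume \eqref{dim1}, \eqref{cut} and $\ell\le3N$. For each $y$, the event $\{f_0(y)>b^8\ell^\zeta\}$ is negligible.
\end{lemma}

\begin{proof}
Let $Z_n=\mu_N\{\theta:y\text{ is $(\theta,n)$-admissible}\}$ for $1\le n\le J$, and let $Z_0=1$. For $\delta\in[N^{-1},1]$ and any $\theta'$, a dyadic decomposition and \eqref{dim1} give
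\[ \int\min\Bigl\{1,\frac{\delta^2}{(\theta-\theta')^2}\Bigr\}\,\mu_N(d\theta)\le C\sum_{i\ge0}4^{-i}(2^i\delta)^\alpha\le C\delta^\alpha. \]
Integrate the bound of Theorem \ref{thm:multi} over $\theta_q,\dotsc,\theta_1$, in this order. The $i$th integration gives a factor at most $Ci\,b^5\delta_n^\alpha$. Thus for each fixed $q$,
\[ \E[Z_n^q]\le C_q(b^5\delta_n^\alpha)^q+\P(\cG(y)^c)\le C'_q(b^5\delta_n^\alpha)^q. \]
By Markov's inequality, outside a negligible event
\be\label{Zn} Z_n\le b^6m_n^{-\alpha/3}\qquad\text{for }0\le n\le J. \ee

Assume \eqref{Zn} and $\cG(y)$. Suppose $y\in\Gamma_{x,v,i}$, and let $\theta=\theta(v)$. Let $d\le\ell$ be the number of steps from $y$ to the nearer end of this geodesic. Let $n$ be the largest integer in $[1,J]$ with $3m_n\le d$, or $n=0$ if there is none. Then $n\le J-1$ and $d<3m_{n+1}$.

Lemma \ref{lm:good}(iv) applies to $\Gamma_{x,v,i}$ and has two consequences. First, if $n\ge1$ then $y$ is $(\theta,n)$-admissible. Second, the nearer end $z$ satisfies $|t(z-y)|<3m_{n+1}$ and $|s_\theta(z-y)|\le A(3m_{n+1})^{2/3}$. Given $v$ and $i$, the position of either end determines $x$. So for given $v$, $i$ and $n$ at most $CAm_{n+1}^{5/3}$ sources $x$ contribute. There are at most $4N/\ell$ values of $i$. Hence
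\[ f_0(y)\le\frac{CA}\ell\sum_{n=0}^{J-1}m_{n+1}^{5/3}Z_n\le\frac{CAb^{6+5/3}}\ell\sum_{n=0}^{J-1}m_n^{(5-\alpha)/3}\le b^8\ell^\zeta.\qedhere \]
\end{proof}

\begin{lemma}\label{lm:ub}
Assume \eqref{dim1}. If $N\ge\ell$ and $K\ge b^8\ell^\zeta+5$, then $\E[L_N(K)]\le C\ell^{-2/3}$.
\end{lemma}

\begin{proof}
Choose \eqref{cut} with all $\tau_i-\tau_{i-1}\in[\ell,2\ell]$. Call a vertex $y$ \emph{overloaded} if $f_0(y)>b^8\ell^\zeta$. If the rectangle spanned by the ends of a piece contains no overloaded vertex, route the piece along its geodesic. Otherwise route it along the staircase. The geodesics that are used put load at most $b^8\ell^\zeta$ on each vertex, and the staircases add at most $5$. So this routing respects the capacity.

Let $G_i$ be the passage time of the $i$th piece of $(x,v)$, let $v^{(i)}$ be its displacement, and let $E_i$ be the event that it is sent along the staircase. By Lemma \ref{lm:load} and a union bound, $E_i$ is negligible. Since $|s_{\theta(v)}(v^{(i)})|\le1$, the bounds \eqref{curv} and \eqref{tail} and the Cauchy--Schwarz inequality give
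\[ \E[G_i\ind_{E_i^c}]\ge T_{\theta(v)}(v^{(i)})-C\ell^{1/3}-C\ell\,\P(E_i)^{1/2}\ge T_{\theta(v)}(v^{(i)})-C\ell^{1/3}. \]
Sum over $i$ and subtract the rewards at the junctions, which are counted twice. Because $T_{\theta(v)}(v)=g(v)$, the path of $(x,v)$ has expected weight at least $g(v)-CN\ell^{-2/3}$. By \eqref{tail}, $\E[G(x,x+v)]\le g(v)+CN^{1/3}$. The expected loss is therefore at most $C\ell^{-2/3}+CN^{-2/3}\le C\ell^{-2/3}$.
\end{proof}

\subsection{A thin set that every good routing uses}
Put
\[ \kappa=b^{-1}\ell^{-2/3}\qquad\text{and}\qquad\kappa'=\kappa/(6J). \]
The value of $\kappa$ is chosen so that
\be\label{kappa} \kappa m_j=\ell^{-2/3}m_{j-1}\le m_{j-1}^{1/3}\qquad\text{for }1\le j\le J. \ee

\begin{lemma}\label{lm:lb}
Assume \eqref{dim2} and $N\ge b^3\ell$. On an enlarged probability space there are a random set $\cH\subset[0,3N]^2$ and a random variable $\Delta\ge0$ such that
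\[ \E|\cH|\le CN^2b^6\ell^{-\zeta},\qquad\E[\Delta]\le\kappa'/2, \]
and every routing $Q$ satisfies
\be\label{toll} L(Q)+\kappa'N^{-2}\sum_{y\in\cH}f_Q(y)\ge\kappa'-\Delta. \ee
\end{lemma}

\begin{proof}
Let $\delta=b^{-1}\ell^{-1/3}$. By \eqref{dim2} there is a set $\Theta\subset[\frac13,\frac23]$ of at most $C_0\delta^{-\alpha}$ directions such that every point of the support of $\mu_N$ is within $\delta$ of $\Theta$. For each $\theta\in\Theta$ take a stationary process $B^\theta$ with direction $\theta$. Let $\cH$ consist of the vertices $y\in[0,3N]^2$ such that, for some $\theta\in\Theta$, either $y$ is $(\theta,J)$-admissible or the conclusion of Lemma \ref{lm:dir} fails for $B^\theta$ and $y$. Theorem \ref{thm:multi} with $q=1$ gives
\[ \P(y\in\cH)\le C\delta^{-\alpha}b^5\ell^{-2/3}\le Cb^6\ell^{-\zeta}. \]

Fix $(x,v)$ with $\nu_N(v)>0$, and fix $\theta\in\Theta$ within $\delta$ of $\theta(v)$. Let $\pi=(\pi_i)_{0\le i\le t(v)}$ be any path from $x$ to $x+v$, and measure slack relative to $B^\theta$. Call an index $i\in[3\ell,t(v)-3\ell]$ \emph{good} if
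\[ \sigma(\pi[i-3m_j,i+3m_j])\le\kappa m_j\qquad\text{for all }1\le j\le J. \]
For a given $j$, each step of $\pi$ belongs to at most $6m_j$ of these windows. Slack is a sum of nonnegative terms over the steps, so at most $6\sigma(\pi)/\kappa$ indices violate the $j$th condition.

If $i$ is good then $\pi_i\in\cH$. Indeed, suppose the conclusion of Lemma \ref{lm:dir} holds at $\pi_i$. By \eqref{kappa} it gives \eqref{adm1} for the path $\pi$ centered at $\pi_i$. Condition \eqref{adm2} follows from \eqref{slack} and \eqref{kappa}. So $\pi_i$ is $(\theta,J)$-admissible.

Since $t(v)-6\ell\ge N$, we conclude that $|\pi\cap\cH|\ge N-6J\sigma(\pi)/\kappa$. Equivalently,
\be\label{path} \bigl[G(x,x+v)-W(\pi)\bigr]+\kappa'|\pi\cap\cH|\ge\kappa'N-\Delta_{x,v}, \ee
where
\[ \Delta_{x,v}=B^\theta(x+v)-B^\theta(x)+\w_x-G(x,x+v)\ge0 \]
does not depend on $\pi$. By \eqref{mean}, \eqref{tail} and \eqref{curv},
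\[ \E[\Delta_{x,v}]\le T_\theta(v)-g(v)+CN^{1/3}\le C\delta^2N+CN^{1/3}\le C\delta^2N. \]
The last step uses $N\ge b^3\ell=\delta^{-3}$.

Average \eqref{path} under $Q_{x,v}$ and sum with the weights $N^{-3}\nu_N(v)$. This gives \eqref{toll} with $\Delta=N^{-3}\sum_{x,v}\nu_N(v)\Delta_{x,v}$. Finally, $\E[\Delta]\le C\delta^2=C\kappa/b\le\kappa'/2$.
\end{proof}

\subsection{Choice of the scales}
Recall that $\ell=b^J$ and note that $\beta=2/(3\zeta)$. Since $J\ge30$ and $\zeta\ge1/3$, we have $J\zeta-7>0$.

\begin{proof}[Proof of Theorem \ref{thm:cap}]
Part (a), upper bound. Let $b$ be the largest integer with $b^{J\zeta+8}+5\le K$. It is large when $K$ is large. Since $K\le N^\zeta$, we have $\ell\le N$. Lemma \ref{lm:ub} gives
\[ \E[L_N(K)]\le Cb^{-2J/3}\le CK^{-\frac{2J/3}{J\zeta+8}}. \]

Part (a), lower bound. Let $b$ be the smallest integer with $b^{J\zeta-7}\ge K$. Take $J$ so large that $(\zeta-\e)(J+3)<J\zeta-7$. Then $K_0\le K\le N^{\zeta-\e}$ with $K_0$ large implies $b^3\ell\le N$, so Lemma \ref{lm:lb} applies. A routing that respects the capacity has $\sum_{y\in\cH}f_Q(y)\le K|\cH|$. Taking expectations in \eqref{toll},
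\[ \E[L_N(K)]\ge\kappa'\bigl(\tfrac12-CKb^6\ell^{-\zeta}\bigr)\ge\kappa'\bigl(\tfrac12-C/b\bigr)\ge cK^{-\frac{2J/3+1}{J\zeta-7}}. \]

Both exponents tend to $-\beta$ as $J\to\infty$. Choose $J$ so that they are within $\e/2$ of $-\beta$, and then choose $K_0$ large enough to absorb the constants.

Part (b). Let $b$ be the smallest integer with $b^J\ge2N$. Then $2N\le\ell\le3N$ for large $N$, and \eqref{cut} holds with $h=1$. For this choice $f_0$ is the load of the routing along geodesics. By Lemma \ref{lm:load} and a union bound over $[0,3N]^2$, with probability tending to one this load is everywhere at most $b^8\ell^\zeta\le CN^{\zeta+8/J}$. Take $J>8/\e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pow}]
A routing with load at most $K$ has $N^{-2}\sum_yf_Q(y)^p\le5K^{p-1}$. Hence
\[ L_{N,p}(\lambda)\le L_N(K)+5\lambda K^{p-1}. \]
Take $K=\lambda^{-1/(\beta+p-1)}$. Then $K\le\lambda^{-3\zeta/2}\le N^{3\zeta/4}$, and Theorem \ref{thm:cap}(a) gives the upper bound.

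For the lower bound put $K_*=(\kappa'/\lambda)^{1/(p-1)}$, which depends on $b$. For all $z\ge0$ we have $\lambda z^p\ge\kappa'z-\kappa'K_*$. Apply this with $z=f_Q(y)$ for $y\in\cH$. Then \eqref{toll} gives
\[ L_{N,p}(\lambda)\ge\kappa'-\Delta-\kappa'K_*N^{-2}|\cH|, \]
provided $N\ge b^3\ell$. Let $b$ be the smallest integer with $K_*\le b^{J\zeta-7}$. Then $b^D$ is comparable to $1/\lambda$, where
\[ D=2J/3+1+(p-1)(J\zeta-7). \]
Since $(J+3)/D<2$, the condition $b^3\ell\le\lambda^{-2}\le N$ holds for small $\lambda$. Taking expectations,
\[ \E[L_{N,p}(\lambda)]\ge\kappa'\bigl(\tfrac12-C/b\bigr)\ge c\lambda^{(2J/3+1)/D}. \]
The exponent tends to $\beta/(\beta+p-1)$ as $J\to\infty$.
\end{proof}

\appendix

\section{Consequences of the one-point bound}\label{app:one}

The arguments in this appendix are standard uses of curvature.

\begin{proof}[Proof of Lemma \ref{lm:good}]
Part (ii) is immediate from \eqref{curv} and the definition of $\cG(y)$.

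Part (i). If $n<20$, then $G(u,v)\le20A$ and the claim holds with a suitable $C$. Let $n\ge20$ and put $v'=v+\xi_\theta(n)\in\Lambda'(y)$. The directions of $v'-v$ and $v'-u$ lie in $[\frac1{10},\frac9{10}]$. By \eqref{super}, the definition of $\cG(y)$, and \eqref{curv},
\begin{align*}
G(u,v)&\le G(u,v')-G(v,v')+A\\
&\le T_\theta(v'-u)-s_\theta(v'-u)^2/n-T_\theta(v'-v)+CAn^{1/3}.
\end{align*}
The offsets $s_\theta(v'-u)$ and $s_\theta(v-u)$ differ by at most $1$, and $|s_\theta(v-u)|\le n$. So $s_\theta(v'-u)^2/n\ge s_\theta(v-u)^2/n-2$, and (i) follows.

Part (iii). Here $T_\theta(v-u)=g(v-u)$. For $z\ne u,v$ on the geodesic, apply (i) to both parts:
\[ g(v-u)-An^{1/3}\le G(u,z)+G(z,v)\le g(v-u)-s_\theta(z-u)^2/n+CAn^{1/3}. \]

Part (iv). Let $n'=t(z'-z)$. Since $|s_\theta(z'-z)|\le n'$, we may assume $n'>A^3$. Choose nested subpaths of the geodesic, starting with the whole geodesic and ending with the part from $z$ to $z'$, whose numbers of steps satisfy $n_0=n$ and $n_{i+1}=\max\{\lceil n_i/2\rceil,n'\}$. Each is a geodesic. Let $\theta_i$ be the direction of the displacement of the $i$th subpath.

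We have $|\theta_0-\theta|\le1/n$. If $\theta_i\in[\frac14,\frac34]$, then (iii) gives $|\theta_{i+1}-\theta_i|\le C\sqrt A\,n_i^{-1/3}$. These bounds sum to at most $C\sqrt A\,(n')^{-1/3}\le CA^{-1/2}$, which is less than $1/12$ for large $b$. By induction all $\theta_i$ lie in $[\frac14,\frac34]$. Consequently $|s_\theta(z'-z)|\le C\sqrt A\,(n')^{2/3}\le A(n')^{2/3}$.
\end{proof}

\section{Two jointly stationary processes}\label{app:joint}

We prove Lemma \ref{lm:joint}. The Burke property used below is from \cite{bala-cato-sepp}. The device of adding rows and columns with modified rates to couple several stationary processes appears in \cite{bate-etal}. Identity \eqref{iso} is the zero-temperature form of an identity proved in \cite[Appendix A]{busa-sepp}.

\subsection{Construction}
Take $o=0$ and let $\rho_\pm=\rho(\theta_\pm)$, so that $\rho_-<\rho_+$. Define column parameters $x_i$ and row parameters $y_j$ by
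\[ x_{-1}=-\rho_+,\quad x_0=-\rho_-,\quad x_i=0\ \ (i\ge1),\qquad
y_{-1}=\rho_-,\quad y_0=\rho_+,\quad y_j=1\ \ (j\ge1). \]
Keep the rewards $\w_{i,j}$ for $i,j\ge1$. Within this appendix, replace the rewards at the other sites with $i,j\ge-1$ by new independent variables with laws $\Exp(x_i+y_j)$. The exceptions are $\w_{0,-1}=\w_{-1,0}=0$ and the site $(-1,-1)$, which is not used. Put
\[ B^-(w)=G((0,-1),w)\qquad\text{and}\qquad B^+(w)=G((-1,0),w). \]
Both satisfy \eqref{rec}, and their values on the two axes depend only on the new variables.

Let $I_{i,j}=B^-(i,j)-B^-(i-1,j)$ and $V_{i,j}=B^-(i,j)-B^-(i,j-1)$. On the boundary, $I_{i,-1}=\w_{i,-1}\sim\Exp(\rho_-)$ for $i\ge1$ and $V_{0,j}=\w_{0,j}\sim\Exp(y_j-\rho_-)$ for $j\ge0$. For $i\ge1$ and $j\ge0$,
\be\label{burke} I_{i,j}=\w_{i,j}+(I_{i,j-1}-V_{i-1,j})^+,\qquad V_{i,j}=\w_{i,j}+(V_{i-1,j}-I_{i,j-1})^+. \ee
Put $X_{i,j}=I_{i,j-1}\wedge V_{i-1,j}$. By the memoryless property, the map
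\[ (I,V,\w)\mapsto\bigl(\w+(I-V)^+,\ \w+(V-I)^+,\ I\wedge V\bigr) \]
preserves $\Exp(a)\otimes\Exp(a')\otimes\Exp(a+a')$ for all $a,a'>0$. Apply this one site at a time. It follows that the increments of $B^-$ along any down-right path, together with the variables $X_{i,j}$ at the sites enclosed between that path and the boundary, are independent. Their laws are $I_{i,j}\sim\Exp(\rho_-)$ and $V_{i,j}\sim\Exp(y_j-\rho_-)$. So $B^-$ is a stationary process on $\Z_{\ge0}^2$ with direction $\theta_-$.

The same argument applies to $B^+$. Its horizontal increments have laws $\Exp(x_i+\rho_+)$ and its vertical increments have law $\Exp(1-\rho_+)$. So $B^+$ is a stationary process on $\Z_{\ge0}^2$ with direction $\theta_+$.

\subsection{Independence}
We claim that for $i\ge1$ and $0\le k\le k'$,
\be\label{iso}
\max_{k\le l\le k'}\Bigl\{\sum_{j=k}^lV_{i-1,j}+\sum_{j=l}^{k'}\w_{i,j}\Bigr\}
=\max_{k\le l\le k'}\Bigl\{\sum_{j=k}^lX_{i,j}+\sum_{j=l}^{k'}V_{i,j}\Bigr\}.
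\ee
For $k'=k$ this follows from \eqref{burke}. Suppose it holds for $k'$, and call the common value $P$. Put
\[ I=I_{i,k'},\qquad S_V=\sum_{j=k}^{k'}V_{i-1,j},\qquad S_X=\sum_{j=k}^{k'}X_{i,j}\le S_V. \]
Iterating \eqref{rec} along column $i$ gives $I+S_V=\max\{P,\ I_{i,k-1}+\sum_{j=k}^{k'}\w_{i,j}\}$. Also $I_{i,j}-I_{i,j-1}=\w_{i,j}-X_{i,j}$. Hence
\be\label{aux} I+S_V=\max\{P,\ I+S_X\}. \ee
With $V=V_{i-1,k'+1}$, identity \eqref{iso} for $k'+1$ reads, after $\w_{i,k'+1}$ is canceled,
\[ \max\{P,\ S_V+V\}=(V-I)^++\max\{P,\ S_X+I\wedge V\}. \]
If $V\ge I$, both sides equal $S_V+V$ by \eqref{aux}. If $V<I$, then by \eqref{aux} either $P=I+S_V$, in which case both sides equal $P$, or $S_X=S_V$, in which case the two sides coincide. This proves \eqref{iso}.

Let $w=(w_1,w_2)$ with $w_1,w_2\ge1$. Apply \eqref{iso} successively for $i=1,\dotsc,w_1$. This shows that passage times from column $0$ to column $w_1$, within the rows $0,\dotsc,w_2$, do not change when the columns $\w_{0,\cdot},\dotsc,\w_{w_1,\cdot}$ are replaced by $X_{1,\cdot},\dotsc,X_{w_1,\cdot},V_{w_1,\cdot}$. Therefore the values of $B^+$ on $\{i\ge w_1,\ 0\le j\le w_2\}$ are functions of
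\[ \w_{-1,\cdot},\qquad (X_{i,j})_{1\le i\le w_1,\,0\le j\le w_2},\qquad(V_{w_1,j})_{0\le j\le w_2},\qquad(\w_{i,j})_{i>w_1,\,0\le j\le w_2}. \]
The increments of $B^-$ on $\{0\le i\le w_1,\ j\ge w_2\}$ are functions of
\[ (I_{i,w_2})_{1\le i\le w_1}\qquad\text{and}\qquad(\w_{i,j})_{0\le i\le w_1,\,j>w_2}. \]
By the independence established above, applied to the down-right path along the top and right sides of the rectangle with corner $w$, these two collections are independent. This proves Lemma \ref{lm:joint}.\qed

\section{A random walk below a barrier}\label{app:rw}

\begin{lemma}\label{lm:rw}
Let $\eta\in(0,1)$ and $C_1<\infty$. Let $S$ be a random walk started at $0$ with steps distributed as $(X^+-Y^+)-(X^--Y^-)$, where $X^\pm\sim\Exp(\rho_\pm)$ and $Y^\pm\sim\Exp(1-\rho_\pm)$ are independent. There are constants $C$ and $r_0$, depending only on $\eta$ and $C_1$, such that
\[ \P\Bigl\{\max_{k\le r}S_k\le H\Bigr\}\le C\bigl(H/\sqrt r\,\bigr)^{1-\eta} \]
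whenever $H\ge1$, $r\ge r_0$, $\rho_\pm\in[\frac14,\frac34]$ and $r(\rho_+-\rho_-)^2\le C_1$.
\end{lemma}

\begin{proof}
First let $\rho_+=\rho_-$, and write $\P_0$ and $\E_0$ for this case. The steps are then symmetric and continuous, and each exceeds $1$ with probability at least $c$. Let $\tau_1,\tau_2,\dotsc$ be the times between successive strict ascending ladder epochs. Sparre Andersen's theorem \cite[Section XII.7]{fell} gives
\[ \P_0(\tau_1>k)=\binom{2k}k4^{-k}\le(k+1)^{-1/2}, \]
so that $\E_0[\tau_1\wedge r]\le2\sqrt r$. Let $n_H$ be the index of the first ladder point above $H$. The ladder height increments are i.i.d., and each exceeds $1$ with probability at least $c$. Hence $\E_0[n_H]\le CH$. If $\max_{k\le r}S_k\le H$, then $\sum_{i\le n_H}(\tau_i\wedge r)\ge r$. By Wald's identity and Markov's inequality,
\[ \P_0\Bigl\{\max_{k\le r}S_k\le H\Bigr\}\le CH/\sqrt r. \]

In general, let $\Phi$ be the density of the first $r$ pairs $(X^+,Y^+)$ with respect to their law under $\P_0$. Put $q=1/\eta$. The $q$th moment, under $\Exp(a)$, of the density of $\Exp(a')$ with respect to $\Exp(a)$ is
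\[ \frac{(a'/a)^q}{1+q(a'/a-1)}\le e^{C(a'-a)^2} \]
for $a\in[\frac14,\frac34]$ and $|a'-a|$ small. Thus $\E_0[\Phi^q]\le\exp\{Cr(\rho_+-\rho_-)^2\}\le C$ for $r\ge r_0$. H\"older's inequality gives $\P(E)\le C\,\P_0(E)^{1-\eta}$ for every event $E$ determined by the first $r$ steps, which completes the proof.
\end{proof}

\end{document}
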